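# A SHORT PROOF OF THE TUBA–WENZL CLASSIFICATION OF SIMPLE $B_3$-MODULES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Tuba and Wenzl [TW, 2.9] on simple modules of dimension $d\le 5$ of the braid group $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$. The ground field $K$ is algebraically closed, of arbitrary characteristic. Let $\sigma_1,\sigma_2$ act on such a module by $A,B$, and let $\delta$ be the scalar by which the central element $(\sigma_1\sigma_2)^3$ acts. The theorem says that $\delta$ and the eigenvalues of $A$ determine the module, and that the parameters which occur are those at which certain explicit expressions $Q_{rs}$ do not vanish. The precise statement is in 2.3.

Tuba and Wenzl triangularize $A$ and $B$ by a case analysis, solve for the entries in each dimension, and compute the $Q_{rs}$ from the resulting matrices. Chavli's later proof [Ch] rests on the freeness of Hecke algebras of rank up to 600. Here a single formula gives uniqueness, existence and the simplicity criterion. Only standard linear algebra is assumed. Repeated eigenvalues and the characteristics 2 and 3 need no separate treatment.

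The idea is that an operator of order 3 on a space of dimension less than 6 satisfies a quadratic equation on an invariant hyperplane. Such a hyperplane for $BA$ identifies the module with the polynomials of degree $<d$, with $A$ acting as multiplication by $x$ modulo its characteristic polynomial. After a rescaling, $S=ABA$ is then forced to be
$$Sf=\frac{p(x)\,(-x)^{d-1}f(-1/x)-xf(x)}{1+x^2},$$
where the quadratic $p$ depends only on $d$ and $\det A$. The factors of $Q_{rs}$ appear when an eigenvalue is substituted for $x$. Section 1 does this for all $d$ at once. Section 2 finds the hyperplane for $d\le5$ and translates the result into the parameters of [TW].

The passage from a hyperplane to a companion matrix is Levelt's idea, and $S$ is an operator of Demazure–Lusztig type. In dimension 4, matrices of this shape were found by Radchenko and Rodriguez Villegas [RV]. These sources and other approaches are discussed at the end of Section 2.

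**1.1.** All modules have finite dimension $d\ge2$; for $d=1$ one simply has $A=B$. Put $S=ABA=BAB$. Then $B=SAS^{-1}$, so the submodules are the subspaces invariant under $A$ and $S$. The central element acts by $S^2=(BA)^3$.

If $S^2=1$, then $U=SA$ is the inverse of $BA$, and $U^3=1$. Conversely, any operators $A,S$ with $S^2=(SA)^3=1$ define a module, since $B=SAS$ satisfies $ABA=S=BAB$.

We call a module $V$ *normalized* if $S^2=1$ and there is a hyperplane $H$ with
$$(U-1)V\subset H\subset\ker(U^2+U+1).\tag{1}$$
Condition (1) implies $U^3=1$ and $UH=H$, and it is unchanged if $U$ is replaced by $U^{-1}$. Since $S(U^2+U+1)=ASA+A+S$, its second inclusion is equivalent to
$$ASAv+Sv+Av=0\qquad(v\in H).\tag{2}$$

**1.2.** Let $L=K[x,x^{-1}]$. Let $E$ and $E_0$ be the spaces of polynomials of degree $<d$ and $<d-1$ respectively. For $f\in L$ put
$$f^*=(-x)^{d-1}f(-1/x).$$
Given $p=p_0+p_1x+p_2x^2$ with $p\equiv x^d \pmod{1+x^2}$, define $S_p$ by
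$$(1+x^2)\,S_pf=pf^*-xf.\tag{3}$$
Modulo $1+x^2$ we have $f^*\equiv x^{1-d}f$, so the right side is divisible by $1+x^2$. Hence $S_p$ is an operator on $L$. It preserves $E$, since for $f\in E$ the right side is a polynomial of degree $\le d+1$.

**Lemma** (a) $xS_p(xf)+S_pf+xf=0$ for all $f\in L$.

(b) $S_p^2$ is the scalar $(-1)^{d-1}p_0p_2$.

*Proof.* For (a), multiply by $1+x^2$ and use $x(xf)^*=-f^*$.

For (b), apply $*$ to (3). As $f^{**}=(-1)^{d-1}f$, this gives
$$(1+x^2)(S_pf)^*=(-1)^{d-1}x^2p(-1/x)f+xf^*.$$
Now use (3) with $S_pf$ in place of $f$. The terms in $f^*$ cancel, and
$$(1+x^2)^2S_p^2f=\big((-1)^{d-1}p(x)\,x^2p(-1/x)+x^2\big)f.$$
So $S_p^2$ is multiplication by a rational function. This function is constant because $S_p^2E\subset E$, and we find its value by putting $x=0$. ∎

Thus $S_p^2=1$ if and only if $p_2=D^{-1}$ and $p_0=(-1)^{d-1}D$ for some $D\ne0$. Put $\varepsilon=(-1)^{\lfloor d/2\rfloor}$. Modulo $1+x^2$ we have $p\equiv p_0-p_2+p_1x$, while $x^d\equiv\varepsilon x$ for odd $d$ and $x^d\equiv\varepsilon$ for even $d$. So the $p$ with $S_p^2=1$ are exactly
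$$\begin{aligned}
p&=D(1+x^2)+\varepsilon x, &&\text{where } D^2=1 &&(d\text{ odd}),\\
p&=D^{-1}x^2-D, &&\text{where } D^2+\varepsilon D+1=0 &&(d\text{ even}).
\end{aligned}\tag{4}$$
We call these values of $D$ *admissible*.

**1.3.** Let $\chi=\prod_{i=1}^d(x-\lambda_i)$, with the $\lambda_i$ nonzero and not necessarily distinct. Identify $E$ with $K[x]/(\chi)$, and let $A$ be multiplication by $x$. For $f\in E_0$ we have $Af=xf$, with no reduction modulo $\chi$.

**Lemma** Let $D$ and $p$ be as in (4), and let $S$ be the restriction of $S_p$ to $E$. Then $U=SA$ satisfies (1) with $H=E_0$ if and only if $\det A=D$.

*Proof.* Let $f\in E_0$. Lemma 1.2(a) gives $x\,Uf=-Sf-xf\in E$, so $Uf\in E_0$. The same identity can therefore be read as (2). It remains to see when $U$ acts as 1 on the line $E/E_0$.

The polynomial $f=(\chi-\chi(0))/x$ is monic of degree $d-1$, and $Af$ is the constant $(-1)^{d-1}\det A$. By (3), the coefficient of $x^{d-1}$ in $S1$ is $(-1)^{d-1}D^{-1}$. So $U$ acts on $E/E_0$ by $D^{-1}\det A$. ∎

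Whenever $D=\lambda_1\cdots\lambda_d$ is admissible, we thus obtain from 1.1 a normalized module, which we denote by $V(\chi)$.

**1.4. Proposition** Let $V$ be a simple normalized module, and let $\chi$ be the characteristic polynomial of $A$. Then $\det A$ is admissible and $V\cong V(\chi)$.

*Proof.* Let $W$ be the largest $A$-invariant subspace of $H$. Then $SW=UW\subset H$, and (2) gives $ASW=ASAW\subset SW+W$. So $W+SW$ is also an $A$-invariant subspace of $H$, whence $SW\subset W$. As $V$ is simple, $W=0$.

The $d-1$ hyperplanes $A^{-i}H$, $0\le i\le d-2$, contain a common vector $v\neq0$. The vectors $v,Av,\dots,A^{d-1}v$ are independent, since otherwise the first $d-1$ of them would span a nonzero $A$-invariant subspace of $H$. Hence $f\mapsto f(A)v$ identifies $E=K[x]/(\chi)$ with $V$, and $E_0$ with $H$.

For $f\in E_0$ we have $SAf=Uf\in E_0$. So (2) involves no reduction modulo $\chi$, and it says that $xS(xf)+Sf+xf=0$ in $K[x]$. In terms of the linear map
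$$T:E\to K[x],\qquad Tf=(1+x^2)Sf+xf,$$
this reads $Tf=-xT(xf)$ for $f\in E_0$. With $p=T(x^{d-1})$ we get
$$T(x^i)=(-x)^{d-1-i}p=p\,(x^i)^*\qquad(0\le i<d).$$
The definition of $T$ shows that $p\equiv x^d\pmod{1+x^2}$. It also shows that $\deg T1\le d+1$, so $\deg p\le2$. Hence $S=S_p$ on $E$. Since $S^2=1$, the polynomial $p$ is as in (4), and Lemma 1.3 gives $D=\det A$. ∎

**1.5.** For indices $r\ne s$ put
$$P_s=\prod_{k\ne s}(x-\lambda_k)\in E,\qquad q_{rs}=p(\lambda_r)\prod_{k\ne r,s}(1+\lambda_r\lambda_k).$$

**Proposition** (a) $(S_pP_s)(\lambda_r)=q_{rs}$.

(b) $V(\chi)$ is simple if and only if $q_{rs}\ne0$ for all $r\ne s$.

*Proof.* We have $P_s^*=\prod_{k\ne s}(1+\lambda_kx)$ and $P_s(\lambda_r)=0$. Putting $f=P_s$ and $x=\lambda_r$ in (3) therefore gives (a) multiplied by $1+\lambda_r^2$. For fixed $p$ this is a polynomial identity in independent variables $\lambda_1,\dots,\lambda_d$, so the factor can be cancelled.

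For (b), note that a proper nonzero submodule is an ideal of $K[x]/(\chi)$. It is generated by $g=\prod_{i\in I}(x-\lambda_i)$ for some proper nonempty set $I$ of indices. Take $r\in I$ and $s\notin I$. Then $g$ divides $P_s$, hence also $SP_s$, and (a) gives $q_{rs}=0$.

Conversely, let $q_{rs}=0$. Suppose first that $p(\lambda_r)=0$. Then $1+\lambda_r^2\ne0$, because $p\equiv x^d\pmod{1+x^2}$. By (3), $f(\lambda_r)=0$ implies $(Sf)(\lambda_r)=0$. So the ideal $(x-\lambda_r)$ is a submodule of dimension $d-1$.

Otherwise $\lambda_r\lambda_k=-1$ for some $k\ne r,s$, and in particular $d\ge3$. Put $g=(x-\lambda_r)(x-\lambda_k)$. Then $g/x=x-x^{-1}-\lambda_r-\lambda_k$ is invariant under $x\mapsto-1/x$, so multiplication by $g/x$ commutes with $S_p$ on $L$. Hence $S_p$ preserves $E\cap gL$. This is the ideal $(g)$, which is thus a submodule of dimension $d-2$. ∎

**1.6. An example** For $d=5$ we have $D=\pm1$. In the basis $1,x,\dots,x^4$ of $V(\chi)$, the operator $A$ is the companion matrix of $\chi$, and $B=SAS$ with
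$$S=\begin{pmatrix}0&0&0&0&D\\-1&0&0&-D&1\\0&-1&D&-1&0\\1&-D&0&0&-1\\D&0&0&0&0\end{pmatrix}.$$

## 2. Simple modules of dimension $d\le5$

**2.1.** For $c\in K^\times$, let $cV$ be the module obtained from $V$ by replacing $A,B$ with $cA,cB$. It has the same submodules as $V$. If $V$ is simple, then $S^2$ is a scalar $\delta\neq 0$ by Schur's lemma, and the corresponding scalar for $cV$ is $c^6\delta$.

**Lemma** Let $V$ be simple, with $2\le d\le5$. Then there is a scalar $c$, depending only on $d$, $\delta$ and $\det A$, such that $c^{-1}V$ is normalized.

*Proof.* Put $C=BA$. Then $S^2=C^3=\delta$ and $A=SC^{-1}$, so no proper nonzero subspace is invariant under both $S$ and $C$. We draw two consequences.

(i) Since $(S-\sqrt\delta)(S+\sqrt\delta)=0$, some eigenspace of $S$ has dimension $\ge d/2$. It contains no eigenvector of $C$. So the eigenspaces of $C$ have dimension $\le d/2$; that is, $C$ has at most $\lfloor d/2\rfloor$ nonconstant invariant factors.

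(ii) If $d\ge3$, the minimal polynomial of $C$ is $y^3-\delta$. Indeed, let $v$ be an eigenvector of $CS=\delta A^{-1}$. Then $\operatorname{span}\{Sv,v\}=\operatorname{span}\{Sv,CSv\}$ is invariant under $S$, and it would be invariant under $C$ if $C$ satisfied a quadratic equation.

Hence, with $y$ acting as $C$,
$$V\cong K[y]/(m)\oplus K[y]/(h),\qquad h\mid m\mid y^3-\delta,$$
where $m,h$ are monic and $(\deg m,\deg h)=(2,0),(3,0),(3,1),(3,2)$ for $d=2,3,4,5$. In each case either $h=1$ or $m=y^3-\delta$. The constant term of the other polynomial is then given by $m(0)h(0)=(-1)^d(\det A)^2$. A monic divisor of the cubic $y^3-\delta$ is determined by its degree and constant term. So $m$ and $h$ depend only on $d$, $\delta$ and $\det A$.

Choose $c$ so that $c^2$ is a root of $m/h$. Then $c^6=\delta$. The polynomial $n=m/(y-c^2)$ is a multiple of $h$, so $n(C)$ has rank one. Its kernel $H$ is a hyperplane containing $(C-c^2)V$. Moreover $H$ is killed by $C^2+c^2C+c^4$, since $n$ divides $(y^3-c^6)/(y-c^2)$. Thus $c^{-2}C$ satisfies (1). In the module $c^{-1}V$ we have $S^2=1$, and $c^{-2}C$ is its operator $U^{-1}$. ∎

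**2.2.** What remains is a change of notation. A set of *parameters* $(\lambda,\gamma)$ consists of nonzero scalars $\lambda_1,\dots,\lambda_d$, with product $\Pi$, together with a square root $\gamma^2$ of $\Pi$ if $d=4$, or a fifth root $\gamma$ of $\Pi$ if $d=5$. A module *has these parameters* if the $\lambda_i$ are the eigenvalues of $A$, counted with multiplicity, and $S^2$ is the scalar
$$\delta=-\Pi^3,\quad \Pi^2,\quad -\gamma^2\Pi,\quad \gamma\Pi\qquad\text{for } d=2,3,4,5.\tag{5}$$
In particular the chosen root can be recovered from $\delta$ and the eigenvalues. For distinct indices $r,s,k,l$, the expressions of [TW, 2.8] are
$$\begin{aligned}
d=2:\quad Q_{rs}&=-\lambda_r^2+\lambda_r\lambda_s-\lambda_s^2,\\
d=3:\quad Q_{rs}&=(\lambda_r^2+\lambda_s\lambda_k)(\lambda_s^2+\lambda_r\lambda_k),\\
d=4:\quad Q_{rs}&=-\gamma^{-2}(\lambda_r^2+\gamma^2)(\lambda_s^2+\gamma^2)(\gamma^2+\lambda_r\lambda_k+\lambda_s\lambda_l)(\gamma^2+\lambda_r\lambda_l+\lambda_s\lambda_k),\\
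d=5:\quad Q_{rs}&=\gamma^{-8}(\gamma^2+\gamma\lambda_r+\lambda_r^2)(\gamma^2+\gamma\lambda_s+\lambda_s^2)\prod_{k\ne r,s}(\gamma^2+\lambda_r\lambda_k)(\gamma^2+\lambda_s\lambda_k).
\end{aligned}$$
They are homogeneous of degree $2d-2$ in $(\lambda,\gamma)$, and (5) is homogeneous of degree 6. So if $V$ has parameters $(\lambda,\gamma)$, then $cV$ has parameters $(c\lambda,c\gamma)$, and the condition $Q_{rs}\ne0$ is unaffected.

**Lemma** (a) Let $D=\lambda_1\cdots\lambda_d$ be admissible. Then the $\lambda_i$ belong to a unique set of parameters with $\delta=1$, and for this set $Q_{rs}=q_{rs}q_{sr}$.

(b) Every set of parameters is a multiple of one as in (a).

*Proof.* (a) Uniqueness is clear from (5). The rest is read off from (4).

$d=2$: Here $1+D^2=D$, so $-D^3=1$. We have $q_{rs}=\lambda_r/\lambda_s-D$, hence $q_{rs}q_{sr}=1+D^2-\lambda_r^2-\lambda_s^2=Q_{rs}$.

$d=3$: Here $D^2=1$, and
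$$p(\lambda_r)(1+\lambda_s\lambda_k)=(D\lambda_r^2-\lambda_r+D)(1+D/\lambda_r)=D(\lambda_r^2+\lambda_s\lambda_k).$$
Multiply this by the same equation with $r$ and $s$ exchanged.

$d=4$: Here $D^2+D+1=0$, and we take $\gamma^2=-D^2=1+D$. Then $p=D^{-1}(x^2+\gamma^2)$, $D^{-2}=-\gamma^{-2}$, and
$$(1+\lambda_r\lambda_k)(1+\lambda_s\lambda_l)=\gamma^2+\lambda_r\lambda_k+\lambda_s\lambda_l.$$

$d=5$: We take $\gamma=D$. Then $\gamma^2=1$ and $p=\gamma(\gamma^2+\gamma x+x^2)$.

(b) Let $\omega\in K$ satisfy $\omega^2+\omega+1=0$. For $d=2,3,4,5$ respectively, choose $c$ with
$$c^2=-\omega\Pi,\qquad c^3=\Pi,\qquad c^2=-\omega\gamma^2,\qquad c=\gamma.$$
Then $c^6=\delta$, and $\Pi/c^d$ has the admissible value $-\omega^2,\,1,\,\omega,\,1$. So $(\lambda/c,\gamma/c)$ is as in (a). ∎

**2.3. Main theorem** (Tuba–Wenzl) Let $K$ be algebraically closed, of any characteristic, and let $2\le d\le5$.

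(a) Every simple $B_3$-module of dimension $d$ has a set of parameters, unique up to the order of the $\lambda_i$. These parameters determine the module up to isomorphism.

(b) A simple module with given parameters exists if and only if $Q_{rs}\ne0$ for all $r\ne s$. The $\lambda_i$ are allowed to coincide.

*Proof.* Let $V$ be simple. By Lemma 2.1 and Proposition 1.4 we have $V\cong cV(\chi)$, where $c$ depends only on $d$, $\delta$ and $\det A$, and $\chi$ is the characteristic polynomial of $c^{-1}A$. So $\delta$ and the eigenvalues of $A$ determine $V$. By Lemma 2.2(a) and Proposition 1.5(b), the simple module $V(\chi)$ has parameters, and they satisfy $Q_{rs}\ne0$. The same then holds for $V$, and the parameters are unique by (5). This proves (a) and the necessity in (b).

Conversely, take parameters with all $Q_{rs}\ne0$. By Lemma 2.2(b) we may rescale them so that $\Pi$ is admissible and $\delta=1$. They are then the parameters of $V(\chi)$, with $\chi=\prod(x-\lambda_i)$. This module is simple by Lemma 2.2(a) and Proposition 1.5(b). ∎

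In [TW] the $Q_{rs}$ are introduced through the following identity, which also underlies the application to tensor categories given there.

**Corollary** On a simple module of dimension $2\le d\le5$, each $P_r(A)$ has rank one, and
$$P_r(A)P_s(B)P_r(A)=Q_{rs}P_r(A)\qquad(r\ne s).$$

*Proof.* By homogeneity we may work in $V(\chi)$. There $P_r(A)f=f(\lambda_r)P_r$ and $P_s(B)=SP_s(A)S$. By Proposition 1.5(a), the left side sends $f$ to $f(\lambda_r)\,q_{sr}q_{rs}P_r$. ∎

**2.4. Remarks** 1. The choice of $v$ in 1.4 is taken from the proof of Levelt's theorem on hypergeometric groups; see [BH, Theorem 3.5]. Formula (3) is a variant of the Demazure–Lusztig operators, by which affine Hecke algebras act on Laurent polynomials; see [L]. The rank one operator $1+U+U^2$ was used by Pellegrini and Tamburini Bellani [PT, Section 4] to test the irreducibility of a family of $5\times5$ matrices of orders 2 and 3.

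2. The closest precedent we know for $V(\chi)$ is [RV, Section 4.3]. For Goursat's complex local systems of rank four, Radchenko and Rodriguez Villegas found by experiment a basis in which one monodromy is a companion matrix, while the entries of a second do not involve its coefficients. They obtain their irreducibility criterion [RV, Section 4.1] by a calculation in another basis. What we add is the derivation of (3) for all $d$ and $K$, the criterion read off from it, and the resulting proof of the whole theorem.

3. Tuba and Wenzl point out in [TW, 2.11], following Deligne, that their modules can be studied with Katz's theory of rigid local systems [K]. They also discuss Westbury's approach by quivers. Rigidity gives a quick route to uniqueness, by a dimension count valid over any field [SV]. That count does not give existence. For this, over $\mathbf C$, one can invoke middle convolution or Crawley-Boevey's criterion in terms of roots [CB, Theorem 1.5]. Explicit matrices and semisimplicity criteria for the Hecke algebras of [Ch] are given by Pyatov and Trofimova [PyT]. None of these results is used above.

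4. Section 1 puts no bound on $d$. If $S^2=1$ and $1+U+U^2$ has rank one, then its kernel satisfies (1). So Propositions 1.4 and 1.5 classify the simple modules with this property in every dimension. Over $\mathbf C$, their eigenvalue multiplicities for $S$ and $U$ are those of Simpson's even and odd families [Si]. The proof of Lemma 2.1 stops working at $d=6$, where $h=m=y^3-\delta$ becomes possible.

## References

[BH] F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. 95 (1989), 325–354.

[CB] W. Crawley-Boevey, Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity, Publ. Math. IHÉS 100 (2004), 171–207.

[Ch] E. Chavli, Universal deformations of the finite quotients of the braid group on 3 strands, arXiv:1504.02279.

[K] N. Katz, Rigid local systems, Annals of Mathematics Studies 139, Princeton University Press, 1996.

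[L] G. Lusztig, Affine Hecke algebras and their graded version, J. Amer. Math. Soc. 2 (1989), 599–635.

[PT] M. A. Pellegrini and M. C. Tamburini Bellani, The simple classical groups of dimension less than 6 which are (2,3)-generated, arXiv:1405.3149.

[PyT] P. Pyatov and A. Trofimova, Representations of finite-dimensional quotient algebras of the 3-string braid group, arXiv:1808.06395.

[RV] D. Radchenko and F. Rodriguez Villegas, Goursat rigid local systems of rank four, arXiv:1803.08379.

[Si] C. Simpson, Products of matrices, in: Differential geometry, global analysis, and topology, CMS Conf. Proc. 12 (1991), 157–185.

[SV] K. Strambach and H. Völklein, On linearly rigid tuples, J. Reine Angew. Math. 510 (1999), 57–62.

[TW] I. Tuba and H. Wenzl, Representations of the braid group $B_3$ and of $SL(2,\mathbf Z)$, Pacific J. Math. 197 (2001), 491–510; arXiv:math/9912013, whose numbering we follow.
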